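\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ox}{\otimes}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\SU}{\mathrm{SU}}
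\newcommand{\Nr}{N_{\mathrm r}}
\newcommand{\Nc}{N_{\mathrm c}}
\newcommand{\Nrc}{N_{\mathrm{rc}}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\title{Torsion and formality of isotropy actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group and $K$ a closed subgroup. For
connected $K$, Carlson and Fok proved that $G/K$ is formal whenever the
rational equivariant cohomology of the isotropy action is a free module.
We show that it is enough for this module to be torsion-free, and that it
is then automatically free. In general its torsion is supported on exactly
the singular locus of the image of $H^*(BG)\to H^*(BK)$. We also extend the
Carlson--Fok theorem, together with their characterization of equivariant
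formality, to all closed subgroups $K$, and show that for disconnected $K$
torsion-freeness no longer implies freeness. One of our examples answers a
question of Amann and Kollross in the negative.
\end{abstract}

\section{Introduction}

An action of a compact Lie group $K$ on a compact manifold $X$ is
\emph{equivariantly formal} if every rational cohomology class of $X$
extends to the homotopy quotient~\cite{GKM}. For connected $K$ this means
that $H_K^*(X)$ is free over $H_K:=H^*(BK;\Q)$. A weaker property is often
what one uses: equivariant classes are determined by their restrictions to
the fixed set of a maximal torus precisely when $H^*_K(X)$ is
\emph{torsion-free}. The two properties differ~\cite{FP}, and the size of
the gap is known.

\begin{theorem}[Allday--Franz--Puppe \cite{AFP}, Franz \cite{Fr}]
Let a torus $S$ of rank $r$ act on a closed orientable manifold $X$. If
$H_S^*(X)$ is a $j$-th syzygy over $H_S$ with $j\geq r/2$, then it is free.
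The bound is sharp.
\end{theorem}

A torsion-free module is a first syzygy, so this closes the gap only in
rank at most two. The gap also closes for actions of cohomogeneity
one~\cite{GM}.

This paper concerns the \emph{isotropy action}, by left translation, of a
closed subgroup $K$ of a compact connected Lie group $G$ on $G/K$. The pair
$(G,K)$ is called \emph{isotropy-formal} when this action is equivariantly
formal. Write ${}_KG_K$ for the homotopy quotient, $S$ for a maximal torus
of $K$, and $N=N_G(S)/Z_G(S)$. Building on work of Shiga and
Takahashi~\cite{Sh,ST}, Carlson and Fok proved the following.

\begin{theorem}[{\cite[Thms.~A, 1.4, Cor.~3.4, Prop.~3.12]{CF}}]\label{thm:CF}
Let $K$ be connected. If $(G,K)$ is isotropy-formal, then $G/K$ and
${}_KG_K$ are formal in the sense of rational homotopy theory. The pair is
isotropy-formal if and only if $H_G\to H_S^N$ is surjective and $N$ is a
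reflection group.
\end{theorem}

Carlson~\cite[Thm.~C]{Ca} later gave versions of this criterion with $K$ in
place of $S$. Fok~\cite{Fok} recently sharpened the representation-ring
criterion of \cite[Thm.~B]{CF} and found another in terms of an index
pairing, and the pairs of corank one have been classified~\cite{CH,Fok}.
These criteria all assume $K$ is connected, and none addresses torsion.
Our first main result weakens the hypothesis of Theorem~\ref{thm:CF} from
freeness to torsion-freeness, in every rank.

\begin{thmx}\label{thm:A}
Let $K$ be connected. If $H_K^*(G/K)$ is torsion-free over $H_K$, then
$G/K$ is formal. In fact, the following are equivalent:
\begin{enumerate}
\item $(G,K)$ is isotropy-formal;
\item $H_K^*(G/K)$ is torsion-free over $H_K$;
\item the restriction $H_K^*(G/K)\to H_S^*\big((G/K)^S\big)$ is injective;
\item $H_K\ox_{H_G}H_K$ is torsion-free over $H_K$;
\item ${}_KG_K$ is formal.
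\end{enumerate}
\end{thmx}

The equivalence of (i) and (v) improves a result of Amann, reported in
\cite[Rmk.~3.6]{CF}, in which $G/K$ is required to be formal as well.
When the conditions fail, we can say exactly where the torsion lies.

\begin{thmx}\label{thm:B}
Let $K$ be connected and let $A$ be the image of $H_G\to H_K$. The torsion
submodules of $H_K^*(G/K)$ and of $H_K\ox_{H_G}H_K$ both have as support
the singular locus of $\Spec A$. At each prime $\fp$ outside this locus,
$H_K^*(G/K)_\fp$ is free over $(H_K)_\fp$.
\end{thmx}

Both theorems rest on a strengthening of the converse half of the
Chevalley--Shephard--Todd theorem.

\begin{theorem}\label{thm:square}
Let $V$ be a finite-dimensional complex vector space and
$N\leq\mathrm{GL}(V)$ a finite group. Then $\C[V]\ox_{\C[V]^N}\C[V]$ is
torsion-free over $\C[V]^N$ if and only if $N$ is generated by
pseudoreflections.
\end{theorem}

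The spectrum of this ring is the \emph{separating scheme}, whose
connectedness properties Dufresne~\cite{Du} related to pseudoreflections.

Our last main result removes connectedness from Theorem~\ref{thm:CF}. The
hyperplanes of the reflections in $N$ cut the Lie algebra $\fs$ of $S$ into
chambers. Let $\Nc\leq N$ be the subgroup generated by the stabilizers of
the chambers, and let $W_K=N_K(S)/Z_K(S)\leq N$.

\begin{thmx}\label{thm:C}
For any closed subgroup $K$ of $G$, the following are equivalent:
\begin{enumerate}
\item $(G,K)$ is isotropy-formal;
\item $H_K^*(G/K)$ is free over $H_K$;
\item $H_G\to H_S^N$ is surjective, $H_S^N$ is a complete intersection,
and $W_K\geq\Nc$.
\end{enumerate}
When they hold, $G/K$ and ${}_KG_K$ are formal, and for an exterior algebra
$\Lambda$ on $\rk G-\rk K$ generators there are algebra isomorphisms
\[
H^*(G/K)\cong(\Q\ox_{H_G}H_K)\ox\Lambda,\qquad
H_K^*(G/K)\cong(H_K\ox_{H_G}H_K)\ox\Lambda .
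\]
\end{thmx}

For connected $K$ the group $W_K$ is generated by reflections, so
$W_K\geq\Nc$ says just that $N$ is a reflection group, and we recover
Theorem~\ref{thm:CF}. The general case does not reduce to this one: $(G,K)$
can be isotropy-formal while $G/K_0$ is not even formal, $K_0$ being the
identity component (Example~\ref{eg:SU6}).

One would like to merge Theorems \ref{thm:A} and \ref{thm:C} into the
statement that torsion-free implies free for every closed $K$. This is
false (Example~\ref{eg:S3}). We have not been able to decide whether, for
disconnected $K$, the stronger assumption that $H_S^*(G/K)$ is torsion-free
over $H_S$ implies freeness.

The rigidity in Theorem~\ref{thm:A} comes from the fact that $H_K^*(G/K)$
is a derived tensor square. That tensor products tend to have torsion is a
theme of Auslander~\cite{Au} for regular rings and of Huneke and
Wiegand~\cite{HW} for hypersurfaces. Our ring $A$ can be far more singular,
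and we use the structure of finite linear groups to compensate.

Section~\ref{sec:background} collects notation and the algebraic model.
Theorems \ref{thm:square}, \ref{thm:B} and \ref{thm:A} are proved, in that
order, in Section~\ref{sec:torsion}, and Theorem~\ref{thm:C} in
Section~\ref{sec:disconnected}. Section~\ref{sec:examples} shows that the
hypotheses are needed and answers a question of Amann and Kollross~\cite{AK}.

\section{Definitions and background}\label{sec:background}

Cohomology has rational coefficients, and a space is \emph{formal} if its
commutative differential graded algebra (\textsc{cdga}) $\APL$ of
polynomial forms is.

\subsection{Isotropy actions and invariants}

Throughout, $G$ is a compact connected Lie group, $K$ is a closed subgroup,
and $S,\fs,N,W_K$ are as in the introduction. We identify $H_S$ with the
rational polynomials on $\fs$, so that $H_K=H_S^{W_K}$. Write
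$H_G=\Q[f_1,\dots,f_n]$, and let $A=H_G/\fa$ be its image in $H_S$. Thus
\[
A\leq H_S^N\leq H_K\leq H_S .
\]
By averaging, $H_S^N$ is an $A$-module summand of $H_K$, and $H_K$ of $H_S$.

\begin{lemma}\label{lem:birational}
The ring $H_S$ is finite over $A$, and $A$ and $H_S^N$ have the same field
of fractions. In particular the prime $\fa$ has height $c:=\rk G-\rk K$.
\end{lemma}

\begin{proof}
Let $T\geq S$ be a maximal torus of $G$, with Weyl group $W$. Then $H_S$ is
a quotient of $H_T$, which is finite over $H_G=H_T^W$. Since the maximal
tori of $Z_G(S)$ are conjugate, $N$ consists of the restrictions of those
$w\in W$ that preserve $\fs$. Put $V=\fs\ox\C$. If $v\in V$ lies in none of
the subspaces $V\cap w^{-1}V$ that are proper, then $Wv\cap V=Nv$.
Invariants separate orbits, so the finite map $V/N\to\Spec(A\ox\C)$ is
generically injective, hence birational.
\end{proof}

\subsection{Algebraic notions}

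For graded algebras $R\to R'$ we write $R'\quot R=R'/R_+R'$, where $R_+$ is
the ideal of positive degree. We use standard commutative algebra as in
\cite{BH}, and the following remarks on torsion.
\begin{itemize}
\item[(T1)] If $R\leq R'$ is a finite extension of domains, every nonzero
element of $R'$ divides a nonzero element of $R$. So an $R'$-module has the
same torsion submodule over $R$ as over $R'$.
\item[(T2)] A finite torsion-free module over a domain embeds in a free
module. So it stays torsion-free after flat base change to another domain.
\end{itemize}

By the Chevalley--Shephard--Todd theorem, a finite group
$N\leq\mathrm{GL}(V)$ is generated by pseudoreflections if and only if
$\C[V]^N$ is a polynomial ring, if and only if $\C[V]$ is free over
$\C[V]^N$. The trivial group counts as such a group. We need two further
known results.

\begin{theorem}[Zassenhaus; see {\cite[Ch.~6]{Wo}}]\label{thm:Z}
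A nontrivial finite perfect group acting linearly on a complex vector space
$V\neq0$, and freely on $V\smallsetminus\{0\}$, is isomorphic to
$\mathrm{SL}_2(\mathbb F_5)$.
\end{theorem}

If moreover $V$ is irreducible, then $\dim V=2$. Indeed, the faithful
irreducible representations of $\mathrm{SL}_2(\mathbb F_5)$ have dimensions
$2,2,4,6$, and in the last two an element of order three fixes a plane.

\begin{theorem}[see {\cite[Thm.~2.6]{CF}}]\label{thm:pure}
Let $R$ be a polynomial ring on finitely many generators of even degree and
$(R\ox\Lambda[z_1,\dots,z_n],d)$ a \textsc{cdga} with $dR=0$, $z_j$ of odd
degree and $dz_j\in R$. It is formal if and only if $R/(dz_1,\dots,dz_n)$
is a complete intersection.
\end{theorem}

\subsection{Construction of the model}

For closed subgroups $L,K\leq G$ let ${}_LG_K$ be the homotopy quotient of
$G$ by $L\times K$, so that $H^*({}_LG_K)=H_L^*(G/K)$. For connected groups
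the following model is due to Cartan and Kapovitch; see \cite{Ka} and
\cite[\S3.1]{CF}.

\begin{proposition}\label{prop:model}
A model of ${}_LG_K$ is
\[
\big(H_L\ox H_K\ox\Lambda[z_1,\dots,z_n],\,d\big),\qquad
dz_j=1\ox f_j-f_j\ox1,
\]
and reduction modulo $(H_L)_+$ models the inclusion of the fiber $G/K$.
Hence, as $H_L$-modules,
\[
H_L^*(G/K)\cong\bigoplus_i\Tor_i^{H_G}(H_L,H_K).
\]
\end{proposition}

\begin{proof}
Put $U=L\times K$ and $\pi=U/U_0$. The bundle ${}_LG_K\to BU$ is pulled
back from ${}_GG_G\to BG\times BG$, where the primitive generators $z_j$ of
$H^*(G)$ transgress to $1\ox f_j-f_j\ox1$. Pulling back transgressive forms
gives a \textsc{cdga} map $\APL(BU)\ox\Lambda[z]\to\APL({}_LG_K)$. The
corresponding map over the finite cover $BU_0$ is a quasi-isomorphism
\cite[Prop.~15.8]{FHT}. Ours is obtained from it by taking
$\pi$-invariants, so is one too.

Choosing cocycles $K/K_0$-equivariantly for a stable space of polynomial
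generators of $H_{K_0}$, and then taking invariants, gives a
quasi-isomorphism $H_K\to\APL(BK)$. Do the same for $L$, and let
$\phi\colon H_L\ox H_K\to\APL(BU)$ be the product. After altering each
$z_j$ by a form on $BU$ we have $dz_j=\phi(1\ox f_j-f_j\ox1)$, which gives
the model. All of these choices restrict to valid ones over
$\{*\}\times BK$, whence the statement about the fiber. Finally, the model
is the Koszul complex computing $\Tor^{H_G}(H_L,H_K)$.
\end{proof}

\section{Torsion and reflections}\label{sec:torsion}

\subsection{Tensor squares of polynomial rings}

In this subsection $N\leq\mathrm{GL}(V)$ is any finite group and $B=\C[V]$.
We write
\[
\mathcal T(N,V)=B\ox_{B^N}B .
\]
By (T1), torsion means the same over $B^N$ as over either factor $B$. We
first record three ways in which torsion-freeness is inherited.

\begin{lemma}\label{lem:slice}
Let $v\in V$ have stabilizer $N_v$ and let $\fm\subset B^N$ be the maximal
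ideal it defines. If $\mathcal T(N,V)_\fm$ is torsion-free, so is
$\mathcal T(N_v,V)$.
\end{lemma}

\begin{proof}
Let $R$ be the completion of $B^N$ at $\fm$ and $\widehat B_u$ that of $B$
at $u\in V$. Then $R\ox_{B^N}B=\prod_{u\in Nv}\widehat B_u$, and
$R=\widehat B_v^{N_v}$ is a domain. So $\widehat B_v\ox_R\widehat B_v$ is a
summand of $R\ox_{B^N}\mathcal T(N,V)$, and is torsion-free by (T2).
Translation by $v$ commutes with $N_v$ and identifies this module with the
completion of $\mathcal T(N_v,V)$ at the origin. A finite graded module
embeds in its completion.
\end{proof}

\begin{lemma}\label{lem:inherit}
Suppose $\mathcal T(N,V)$ is torsion-free.
\begin{enumerate}
\item If $V'\leq V$ is a faithful subrepresentation, then
$\mathcal T(N,V')$ is torsion-free.
\item Let $\Nr$ be the normal subgroup generated by the pseudoreflections
in $N$. Then $B^{\Nr}\cong\C[V_0]$ for a faithful representation $V_0$ of
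$N/\Nr$, and $\mathcal T(N/\Nr,V_0)$ is torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An equivariant projection $V\to V'$ makes $\C[V']$ an equivariant
retract of $B$. So $\mathcal T(N,V')$ is a retract, and in particular a
subring, of $\mathcal T(N,V)$.

(ii) The ring $B^{\Nr}$ is polynomial, and we may choose an $N$-stable
graded space $V_0^*$ of generators. It is a $B^N$-module summand of $B$, so
its tensor square is a summand of $\mathcal T(N,V)$.
\end{proof}

Next come two situations in which torsion can be found directly. The first
uses the classical observation that an alternating tensor over a module of
rank one is torsion; compare~\cite{Au,HW}.

\begin{lemma}\label{lem:perfect}
If $N$ contains no pseudoreflection and $\mathcal T(N,V)$ is torsion-free,
then $N$ is perfect.
\end{lemma}

\begin{proof}
Let $\chi\neq1$ be a linear character of $N$ and $M\leq B$ the module of
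$\chi$-semi-invariants. If $N_v=1$, some element of $M$ is nonzero at $v$:
project onto $M$ a polynomial equal to $1$ at $v$ and to $0$ on the rest of
$Nv$.

For nonzero $f,g\in M$ the ratio $g/f$ is invariant, so $a'g=af$ for some
nonzero $a,a'\in B^N$. Then $a'$ kills $f\ox g-g\ox f\in M\ox_{B^N}M$. As
$M\ox_{B^N}M$ is a summand of $\mathcal T(N,V)$, we get $f\ox g=g\ox f$.
Reducing modulo $B^N_+$ shows $\dim M/B^N_+M\leq1$. Hence $M$ is generated
by one homogeneous polynomial, which has positive degree because
$\chi\neq1$, and all of $M$ vanishes on a hypersurface. But the points with
nontrivial stabilizer form a set of codimension at least two, so this
hypersurface contains some $v$ with $N_v=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dim2}
If $\dim V=2$ and $\mathcal T(N,V)$ is torsion-free, then $N$ is generated
by pseudoreflections.
\end{lemma}

\begin{proof}
Let $F_1\xrightarrow{\varphi}F_0\to B\to0$ be a minimal graded free
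presentation over $B^N$. Then $B\ox\varphi$ presents $\mathcal T(N,V)$ over
$B$. No column of $\varphi$ is a $B$-linear combination of the others,
since averaging over $N$ would make it a $B^N$-linear combination. As
$\mathcal T(N,V)$ has positive depth, it has projective dimension at most
one over $B$. So the image of $B\ox\varphi$ is free, and the columns,
being irredundant homogeneous generators, are a basis. Thus $\varphi$ is
injective, and $B$ has finite projective dimension over $B^N$. Both rings
have depth two, so $B$ is free over $B^N$ by the Auslander--Buchsbaum
formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
If $N$ is generated by pseudoreflections, $\mathcal T(N,V)$ is free. For
the converse, take a counterexample with $|N|$ minimal; then $N\neq1$.

If $\Nr\neq1$, Lemma~\ref{lem:inherit}(ii) and minimality show that
$B^N\cong\C[V_0]^{N/\Nr}$ is polynomial, which is impossible in a
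counterexample. So $N$ contains no pseudoreflection, and it is perfect by
Lemma~\ref{lem:perfect}. By Lemma~\ref{lem:slice} and minimality, every
stabilizer $N_v\neq N$ is generated by pseudoreflections, hence trivial.

Let $V'\leq V$ be a nontrivial irreducible subrepresentation. No nonzero
vector of $V'$ is fixed by all of $N$, so $N$ acts freely on
$V'\smallsetminus\{0\}$. By Theorem~\ref{thm:Z} and the sentence after it,
$\dim V'=2$. By Lemmas \ref{lem:inherit}(i) and \ref{lem:dim2}, $N$ is
generated by elements fixing a line in $V'$. This contradicts freeness.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:A} and \ref{thm:B}}

We return to the pair $(G,K)$ and assume $K$ is connected. By
Proposition~\ref{prop:model}, $H_K\ox_AH_K=\Tor_0^{H_G}(H_K,H_K)$ is a
summand of $H_K^*(G/K)$. By (T1), torsion over $H_K$ is the same as torsion
over $A$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
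Suppose $A_\fp$ is regular. The module $(H_K)_\fp$ is maximal
Cohen--Macaulay over $A_\fp$, hence free, and $\fa$ is locally generated
by a regular sequence. So $(H_K)_\fp$ is resolved over the localization of
$H_G$ by a sum of Koszul complexes on this sequence. Their differentials
vanish upon tensoring with $H_K$, so $H_K^*(G/K)_\fp$ is free over
$(H_K)_\fp$.

It remains to show that if $(H_K\ox_AH_K)_\fp$ is torsion-free, then
$A_\fp$ is regular. Both conditions define open subsets of $\Spec A$, and a
nonempty locally closed subset contains a closed point, so it suffices to
treat a maximal ideal $\fm$. Since $H_S$ is free over $H_K$, the module
$H_S\ox_AH_S$ is a sum of copies of $H_K\ox_AH_K$, so it is torsion-free at
$\fm$. By (T2), and because regularity descends along flat local maps, we
may extend scalars to $\C$. So let $V=\fs\ox\C$ and $B=\C[V]$, and regard
$A$ as a complex subalgebra of $\bar A=B^N$.

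The module $(\bar A\ox_A\bar A)_\fm$ is a summand of $(B\ox_AB)_\fm$, so is
torsion-free. By Lemma~\ref{lem:birational} it has rank one, so the
multiplication $(\bar A\ox_A\bar A)_\fm\to\bar A_\fm$ is an isomorphism.
Hence $\mu=\dim_\C\bar A/\fm\bar A$ satisfies $\mu^2=\mu$. So $\mu=1$, and
$A_\fm=\bar A_\fm$ by Nakayama's lemma.

Choose $v\in V$ over $\fm$. By Lemma~\ref{lem:slice} and
Theorem~\ref{thm:square}, $N_v$ is generated by pseudoreflections. The
completion $\widehat B_v^{N_v}$ of $A_\fm$ is therefore a power series
ring, and $A_\fm$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iv) are clear. If (iv)
holds, then by Theorem~\ref{thm:B} the ring $A$ is regular and the graded
$H_K$-module $H_K^*(G/K)$ is locally free, hence free. This is (i).

The map $H_K^*(G/K)\to H_S^*(G/K)$ is injective, and by the localization
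theorem the kernel of the restriction of $H_S^*(G/K)$ to the fixed set is
its torsion submodule. With (T1), this gives (ii)$\Leftrightarrow$(iii).

By Theorem~\ref{thm:CF}, or by Theorem~\ref{thm:C}, whose proof below is
independent, (i) implies (v) and the formality of $G/K$. Finally, assume
(v). By Proposition~\ref{prop:model} and Theorem~\ref{thm:pure},
$H_K\ox_{H_G}H_K$ is a complete intersection, hence Cohen--Macaulay. It is
finite over its polynomial subring $H_K\ox1$, so it is free over that
subring. This gives (iv).
\end{proof}

There is a counterpart in equivariant $K$-theory.

\begin{corollary}
Let $K$ be connected and $I$ the augmentation ideal of $R(K)\ox\Q$. Then
$(G,K)$ is isotropy-formal if and only if $\big(K_K^*(G/K)\ox\Q\big)_I$ is
torsion-free.
\end{corollary}

\begin{proof}
By \cite[Thm.~5.3]{CF}, the Chern character identifies the completions of
this finite module and of $H_K^*(G/K)$, compatibly with the completed
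coefficient rings. Each module embeds in the common completion, so by (T2)
each is torsion-free exactly when the completion is.
\end{proof}

\section{Disconnected isotropy groups}\label{sec:disconnected}

Now $K$ is any closed subgroup, and $B=H_S$. An isotropy-formal pair may
have $A$ singular. To prove formality we will lift the $A$-algebra $H_K$ to
an algebra that is free over $H_G$.

\subsection{Free extensions of invariant rings}

\begin{definition}
Let $\Nr\leq N$ be generated by the reflections in $N$. Fix a chamber, with
stabilizer $C\leq N$, and a rational point $\rho$ of the open chamber fixed
by $C$; one exists by averaging. Since $\Nr$ permutes the chambers simply
transitively, $N=\Nr\rtimes C$, the group $C$ permutes the simple
reflections, and $\Nc$ is the normal closure of $C$. We put
$\Nrc=\Nr\cap\Nc$, so that $\Nc=\Nrc\rtimes C$. The group $\Nr/\Nrc=N/\Nc$
is obtained from $\Nr$ by identifying simple reflections that lie in the
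same $C$-orbit. Finally, $\cH=B\quot B^{\Nr}$ is the coinvariant algebra.
\end{definition}

\begin{proposition}\label{prop:free}
For $\Gamma\leq N$, the ring $B^\Gamma$ is free over $B^N$ if and only if
$\Gamma\geq\Nc$. Moreover $B^{\Nc}\quot B^N\cong\cH^{\Nrc}$ as algebras.
\end{proposition}

\begin{proof}
Suppose $b_1,\dots,b_m$ is a basis of $B^\Gamma$ over $B^N$, where
$m=[N:\Gamma]$, and let $n_1,\dots,n_m$ represent $\Gamma\backslash N$. For
$v\in\fs\ox\C$ put $\Delta(v)=\det\big(b_j(n_iv)\big)$. The columns of this
matrix span the image of the evaluation map $B^\Gamma\ox\C\to\C^m$ at the
points $n_iv$. So $\Delta(v)\neq0$ if and only if these points lie in
distinct $\Gamma$-orbits, that is, if and only if $N_v$ acts trivially on
$\Gamma\backslash N$. The zero set of $\Delta$ is thus a finite union of
fixed subspaces of nontrivial elements of $N$. Being of pure codimension
one, it is a union of reflecting hyperplanes, so it misses $\rho$. Hence
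$C$, and with it $\Nc$, acts trivially on $\Gamma\backslash N$, which gives
$\Nc\leq\Gamma$.

Conversely, lift $\cH$ to an $N$-stable graded subspace of $B$. By
Chevalley's theorem, $B\cong B^{\Nr}\ox\cH$ equivariantly, and restriction
identifies $\cH$ with the space of functions on the regular orbit
$\Nr\rho=N\rho$. The normal subgroups $\Nc$ and $\Nrc$ have the same orbits
on this set, since $\Nc n\rho=n\Nc\rho=n\Nrc\rho=\Nrc n\rho$. So $C$ acts
trivially on $\cH^{\Nrc}$, and
\[
B^{\Nc}\cong\big(B^{\Nr}\ox\cH^{\Nrc}\big)^C=B^N\ox\cH^{\Nrc}.
\]
Thus $B^{\Nc}$ is free over $B^N$, and the ring map
$B^{\Nc}\quot B^N\to\cH$ is an isomorphism onto $\cH^{\Nrc}$. If
$\Gamma\geq\Nc$, then $B^\Gamma$ is a graded summand of $B^{\Nc}$, so is
free as well.
\end{proof}

\begin{lemma}\label{lem:ci}
The algebra $\cH^{\Nrc}$ is a complete intersection.
\end{lemma}

\begin{proof}
We may work over $\R$. The group $\Nrc$ is a product, and $\cH^{\Nrc}$ a
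tensor product, over the $C$-orbits of components of the Coxeter graph. So
assume there is one orbit. We write $s\equiv t$ for equality in $\Nr/\Nrc$.

\emph{The graph is connected and $C$ acts trivially on it.} Then
$\Nrc=1$, and $\cH$ is a complete intersection.

\emph{The quotient $\Nr/\Nrc$ is abelian.} It is then an elementary abelian
$2$-group with a basis indexed by the $N$-conjugacy classes of reflections.
Let $\delta_j$ be the product of linear forms defining the hyperplanes of
the $j$-th class. Each character of $\Nr/\Nrc$ occurs once in $\cH$, and is
afforded by the corresponding squarefree monomial in the
$\delta_j$~\cite{St}. As $\delta_j^2$ is $\Nr$-invariant,
$\cH^{\Nrc}=\R[\delta_1,\dots,\delta_k]/(\delta_1^2,\dots,\delta_k^2)$.

This case applies when the graph is disconnected. Indeed, if $s,t$ are
simple reflections in one component, then $s\equiv s'$ for some $s'$ in
another, and $s'$ commutes with $t$. It applies to the nontrivial symmetry
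of a graph with two nodes. It also applies to the nontrivial symmetries of
$A_\ell$ $(\ell\geq4)$, $E_6$ and $F_4$. There the end node $s$ of a moved
arm has a neighbor $t$ with $(st)^3=1$, while the mirror image of $s$
commutes with $t$. So $s\equiv t$. Continuing along the graph in the same
way, and using the symmetry, all simple reflections become equal.

\emph{The graph is $D_\ell$ with $\ell\geq3$, where $D_3=A_3$, and $C$ acts
nontrivially.} This is the only case left. If $C$ acts by exchanging two
end nodes, $\Nrc$ is the group of even sign changes of the standard
coordinates $x_i$. Its invariants are generated by the $x_i^2$ and
$x_1\cdots x_\ell$. So $\cH^{\Nrc}$ is the coinvariant algebra of the
symmetric group $S_\ell$ in the variables $x_i^2$, a complete intersection.
Otherwise $\ell=4$ and $C$ permutes the three end nodes transitively. Then
$\Nrc$ is the preimage of the Klein four-group under $W(D_4)\to S_4$, and
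$\cH^{\Nrc}$ consists of the Klein four-group invariants in the coinvariant
algebra of $S_4=W(D_3)$. This is the case $\ell=3$ just treated.
\end{proof}

\begin{proposition}\label{prop:lift}
Suppose $A=B^N$ and $W_K\geq\Nc$. Then there is a graded $H_G$-algebra $M$,
finite and free as a module, with $M/\fa M\cong H_K$.
\end{proposition}

\begin{proof}
Put $Q=B^{\Nc}\quot A$. Choose an $N$-stable graded subspace
$Y\leq B^{\Nc}$ mapping isomorphically onto $Q_+/Q_+^2$, and let $\Q[Y]$ be
its symmetric algebra. Let $J$ and $J_0$ be the kernels of the surjections
\[
H_G\ox\Q[Y]\to B^{\Nc}\qquad\text{and}\qquad\Q[Y]\to Q .
\]
Reduction modulo $(H_G)_+$ maps $J$ onto $J_0$. So there is an $N$-stable
graded subspace $Z\leq J$ mapping isomorphically onto $J_0/YJ_0$. By
Proposition~\ref{prop:free} and Lemma~\ref{lem:ci}, $Q$ is a
finite-dimensional complete intersection, so $\dim Z=\dim Y$.

Put $M'=(H_G\ox\Q[Y])/(Z)$, so that $M'\quot H_G=Q$. A basis of $Z$
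followed by $f_1,\dots,f_n$ is a homogeneous system of parameters of a
polynomial ring, hence a regular sequence. So $M'$ is free over $H_G$, of
rank $\dim Q$. The equivariant surjection $M'/\fa M'\to B^{\Nc}$ is then a
map between free $A$-modules of equal rank, so is an isomorphism. Take
$M=(M')^{W_K}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:C}}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the Leray--Hirsch theorem.

Assume (ii). Let $F_\bullet$ be the minimal graded free resolution of $H_K$
over $H_G$, with Betti numbers $\beta_i$. By Proposition~\ref{prop:model},
the homology modules of $H_K\ox_{H_G}F_\bullet$ are summands of a free
module. A bounded complex of projectives with projective homology splits,
and this one is minimal, so its differential is zero. Thus
$\Tor_i^{H_G}(H_K,H_K)$ has rank $\beta_i$ over $H_K$.

We can also compute this rank by localizing at $\fa$. The ring $(H_G)_\fa$
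is regular of dimension $c$, and $(H_K)_\fa$ is a vector space over its
residue field, of dimension $m=\rk_AH_K$. Hence $\beta_i=m\binom ci$. From
$\beta_0=m$ we see that $H_K$ is free over the domain $A$. Then
$\beta_1=mc$ shows that $\fa$ is generated by $c$ elements, so $A$ is a
complete intersection. The summand $H_S^N$ of $H_K$ is free over $A$, of
rank one by Lemma~\ref{lem:birational}, so it equals $A$. Finally
$W_K\geq\Nc$ by Proposition~\ref{prop:free}. This proves (iii).

Assume (iii). Let $g_1,\dots,g_c$ be a homogeneous regular sequence
generating $\fa$, and let $M$ be as in Proposition~\ref{prop:lift}. For
$L=1$ or $L=K$, give $H_L\ox M\ox\Lambda[y_1,\dots,y_c,z_1,\dots,z_n]$ the
differential
\[
dy_i=1\ox g_i,\qquad dz_j=1\ox f_j-f_j\ox1 .
\]
Sending the $y_i$, respectively the $z_j$, to zero gives \textsc{cdga} maps
\[
H_L\ox H_K\ox\Lambda[z]\ \longleftarrow\ H_L\ox M\ox\Lambda[y,z]\
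\longrightarrow\ \big((H_L\ox_{H_G}M)\ox\Lambda[y],\,0\big).
\]
On the right the differential vanishes because $\fa$ annihilates $H_L$; for
the same reason, $H_L\ox_{H_G}M=H_L\ox_{H_G}H_K$. Since $M$ is free over
$H_G$, the sequence $(g_i)$ is regular on $M$ and
$\Tor_{>0}^{H_G}(H_L,M)=0$. These facts make the left and right maps,
respectively, quasi-isomorphisms. By Proposition~\ref{prop:model}, $G/K$
and ${}_KG_K$ are formal, with the stated cohomology. The diagram is
natural for $H_K\to\Q$ in the first factor, so restriction to the fiber is
the map
\[
(H_K\ox_{H_G}H_K)\ox\Lambda[y]\longrightarrow(\Q\ox_{H_G}H_K)\ox\Lambda[y].
\]
This is surjective, which is (i).
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\begin{example}\label{eg:veronese}
Theorem~\ref{thm:A} tolerates no torsion, not even of finite dimension over
$\Q$.

\smallskip
Let $r\geq2$ and $G=\SU(2)^{r(r+1)/2}$. Let $K=S$ be the rank-$r$ subtorus
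whose weights in the factors are $x_i$ and $x_i+x_j$ for $i<j$. Then $A$ is
generated by all quadratic forms in the $x_i$, so it is singular exactly at
the origin. By Theorem~\ref{thm:B}, the torsion submodule of $H_S^*(G/S)$ is
finite-dimensional and nonzero. It contains $x_1\ox x_2-x_2\ox x_1$.
\end{example}

\begin{example}\label{eg:SU6}
Theorem~\ref{thm:C} cannot be deduced by passing to the identity component.

\smallskip
Let $G=\SU(6)$, and let $K$ be generated by $K_0=\SU(3)\times\SU(3)$ and
$\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. By
\cite[Ex.~4.3]{CF}, $G/K_0$ is not formal, $N=S_3\wr\Z/2$, and
$H_G\to H_S^N$ is surjective. Write $c_i,c_i'$ for the Chern classes of the
two factors, and put $u=c_2-c_2'$ and $v=c_3-c_3'$. Then
\[
H_S^N=\Q[c_2+c_2',\ c_3+c_3',\ u^2,\ uv,\ v^2]
\]
is a hypersurface, and $W_K=N$. So $(G,K)$ is isotropy-formal and $G/K$ is
formal; it is a rational homology $19$-sphere. For the connected pair
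$(G,K_0)$, the class $u\ox v-v\ox u$ is nonzero and torsion.
\end{example}

\begin{remark}
By Theorem~\ref{thm:A}, the space ${}_{K_0}G_{K_0}$ in this example is not
formal. This corrects \cite[Ex.~3.5]{CF}, where the five differentials of
its model are said to form a regular sequence. They generate an ideal of
height four, since $H_{K_0}\ox_{H_G}H_{K_0}$ has dimension four.
\end{remark}

\begin{example}\label{eg:S3}
For disconnected $K$, the module $H_K^*(G/K)$ can be torsion-free without
being free.

\smallskip
Let $T<\SU(3)$ be the diagonal torus, with Lie algebra $\mathfrak t$, and
embed $S_3$ in $\SU(3)$ by sending $\sigma$ to $\operatorname{sgn}\sigma$
times its permutation matrix. In $G=\SU(3)^4$ put
\[
S=\{(x,y,xy,xy^{-1}):x,y\in T\},\qquad K=S\rtimes S_3,
\]
with $S_3$ embedded diagonally. By Weyl's polarization theorem,
$H_K=\Q[\mathfrak t\oplus\mathfrak t]^{S_3}$ is generated by the three
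quadrics and four cubics obtained by polarizing the power sums $p_2,p_3$.
A binary form of degree at most three is determined by its values on four
distinct lines, so the functions $p_k(x)$, $p_k(y)$, $p_k(x\pm y)$ span
these generators. Hence $A=H_S^N=H_K$.

Write $A=P/J$, with $P$ polynomial on these seven generators, so that $J$
has height three. One generator of $H_G$ is redundant, so $H_K^*(G/K)$ is
the sum of two shifted copies of $\Tor^P(A,A)$. Since
$S_3\leq\mathrm{SL}(\fs)$, the ring $A$ is Gorenstein~\cite{Wa}. Its
minimal resolution $0\to P\to F_2\to F_1\to P$ is self-dual, so both outer
maps vanish modulo $J$. Therefore $\Tor_0\cong\Tor_3\cong A$, the module
$\Tor_2$ embeds in $A\ox_PF_2$, and $\Tor_1=J/J^2$. By a theorem of
Herzog~\cite{He}, the conormal module of a Gorenstein prime of height three
in a regular ring is maximal Cohen--Macaulay. So $H_K^*(G/K)$ is
torsion-free.

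Suppose $A$ were a complete intersection, with relations of polynomial
degrees $r_1,r_2,r_3$. Its Hilbert series would be
$\prod_i(1-t^{r_i})\big/(1-t^2)^3(1-t^3)^4$. By Molien's formula this
series is asymptotic to $t^{-4}$ as $t\to\infty$, and to
$\frac16(1-t)^{-4}$ as $t\to1$. So $r_1+r_2+r_3=14$ and $r_1r_2r_3=108$,
which is impossible since $(14/3)^3<108$. By Theorem~\ref{thm:C},
$H_K^*(G/K)$ is not free.
\end{example}

\begin{example}\label{eg:E6}
A pair defined by an abelian group of automorphisms need not be
isotropy-formal.

\smallskip
Amann and Kollross \cite[Question~0.1]{AK} asked whether
$\big(G,(G^\Gamma)_0\big)$ is isotropy-formal for every abelian group
$\Gamma$ of automorphisms. This is true when $\Gamma$ is cyclic~\cite{GN}
or $\Z/2\times\Z/k$~\cite{AK,No}, and in particular when $|\Gamma|\leq7$.
It fails for $\Gamma=(\Z/2)^3$.

Under the subgroup $G_2\times\SU(3)$ of $G=E_6$, the complexified adjoint
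representation and a $27$-dimensional one decompose as~\cite{Sl}
\[
\mathbf{78}=(\mathbf{14},\mathbf1)\oplus(\mathbf1,\mathbf8)\oplus(\mathbf7,\mathbf8),
\qquad
\mathbf{27}=(\mathbf1,\mathbf6)\oplus(\mathbf7,\bar{\mathbf3}).
\]
Let $\Gamma=(\Z/2)^3<G_2$ be the group of automorphisms of the octonions
that act by signs on the standard basis, acting on $G$ by conjugation. On
$\mathbf7$ it acts by its seven distinct nontrivial characters. So it fixes
no nonzero vector in $\mathbf7$ or in $\mathbf{14}\leq\Lambda^2\mathbf7$,
and $K=(G^\Gamma)_0=\SU(3)$.

The weights of $S$ on $\mathbf{27}$ are $2\varepsilon_i$, with multiplicity
one, and $-\varepsilon_i$, with multiplicity eight, for $i=1,2,3$. The
group $N$ preserves multiplicities, so $N=S_3$ and $c_3\in H_S^N$. But
$H^6(BE_6)=0$. Hence $c_3\ox1-1\ox c_3\in H_K^6(G/K)$ is nonzero, and it is
torsion by Lemma~\ref{lem:birational}. So $(E_6,\SU(3))$ is not
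isotropy-formal, as one also sees from Theorem~\ref{thm:CF}. The space
$G/K$ is nevertheless formal, by Theorem~\ref{thm:pure}: the Killing form
restricts to a nonzero multiple of $c_2$, so $H_K\quot H_G$ is a quotient
of $\Q[c_3]$.
\end{example}

\end{document}
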